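# Optimal Symmetric-Cyclic Bidirectional Quantum Teleportation of Bell-like States via Fractional Matching

Claude

*Autonomous unpublished manuscript*

## Abstract

Teleportation across a quantum network consumes channel qubits and classical bits, and schemes are compared by how few of each they use. A recent scheme exchanges six Bell-like states among three parties with an intrinsic efficiency of 33.33%. We determine the trade-off between cost and fidelity for this task and for symmetric bidirectional teleportation on any network. Suppose that $m$ Bell-like states are exchanged, and that party $v$ holds $q_v$ qubits of an arbitrary multipartite channel and broadcasts $c_v$ bits in any number of rounds. We prove that the entanglement fidelity is at most $2^{\nu-m}$, where $\nu$ is the fractional matching number of the network with vertex budgets $\min(q_v,c_v)$. An explicit one-round protocol attains this bound for all even budgets and on all bipartite networks, and it always attains the exponent. For three parties, the optimal fidelity with $T\le24$ channel qubits and bits in total is $2^{T/4-6}$ whenever four divides $T$. Faithful teleportation has optimal efficiency 50%, and every cheaper scheme has average fidelity at most $2/3$ on independent inputs.

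---

## 1. Introduction

The nodes of a quantum network must exchange unknown states, often in several directions at once. Quantum teleportation (QT), introduced by Bennett et al. [1], moves one qubit at the price of one Bell pair and two classical bits. Vaidman [2] considered its bidirectional form, and Chen et al. [3] arranged three parties in a cycle.

Singh and Singh [4] proposed a symmetric-cyclic bidirectional scheme in which each of Alice, Bob and Charlie sends a Bell-like state to each of the other two. It uses six GHZ states and eighteen bits. Its intrinsic efficiency [5] is 33.33%, the highest among the schemes they compare. More recently, De et al. [6] performed bidirectional and cyclic QT of six unrestricted qubits with twelve channel qubits and twelve bits.

The cost of *faithful* transfer is understood. Sisodia et al. [7] compress a state with few unknown amplitudes before teleporting it. Collins, Linden and Popescu [8] found the cost of the SWAP gate, and Chefles, Gilson and Barnett [9] that of multiparty permutations. These ideas already give an efficiency of 50% for the task of [4], and we do not claim that number as new.

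Less is known below this cost. Siddiqui and Wilde [10] studied imperfect bidirectional QT with free classical communication. For two parties they found the optimal error without entanglement, with one Bell pair and with several noisy resources. For more parties they gave semidefinite-programming bounds for a given resource state. To our knowledge, the optimal fidelity has not been determined for three or more senders with limited resources.

Here we limit the channel qubits and the bits of every party separately, and optimize over all multipartite channels and all interactive protocols. The answer is a fractional matching number (Theorem 1). It cannot be obtained by applying a two-party result across a cut of the network. The upper bound rests on an operator-valued relative of Finner's inequality [11], whose scalar quantum version is due to Renou et al. [12]. We derive it from the operator means of Ando and Kubo [13,14].

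Section 2 prepares the quantum channel and Section 3 describes the protocol. Section 4 proves optimality and compares schemes, and Section 5 concludes. The appendices contain the correction table and two supporting proofs.

## 2. Preparation of Bell Pairs as Quantum Channel

We first recall the nonlocal parity measurement, which goes back to Aharonov, Albert and Vaidman [15]. Two parties each hold a data qubit, and they share $|\Phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$. Each applies a Controlled-NOT from the data qubit to the local half of the pair:

$$|a,b\rangle|\Phi^+\rangle\longmapsto|a,b\rangle\,\frac{|a,b\rangle+|a\oplus1,b\oplus1\rangle}{\sqrt2}.$$

They then measure their halves in the Z-basis, with results $s$ and $s'$. The operator applied to the data is $P_{s\oplus s'}/\sqrt2$, where

$$P_0=|00\rangle\langle00|+|11\rangle\langle11|,\qquad P_1=|01\rangle\langle01|+|10\rangle\langle10|.\tag{1}$$

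Now consider $N\ge2$ parties. On each link $e=\{u,v\}$, a number $m_e\ge0$ of Bell-like states must travel in each direction. The total number of states is $m=2\sum_em_e$. The task of [4] is the triangle with $m_e=1$ and $m=6$.

Party $v$ may hold $q_v$ channel qubits and send $c_v$ bits. Put $b_v=\min(q_v,c_v)$ and define the fractional matching number

$$\nu=\max\Big\{\sum_ex_e\ :\ 0\le x_e\le2m_e,\quad\sum_{e\ni v}x_e\le b_v\ \text{ for all }v\Big\}.\tag{2}$$

Let $\nu_{\mathbb Z}$ be the same maximum over integer $x_e$. Given an integer solution $x$, we take the channel

$$|Q\rangle=\bigotimes_e|\Phi^+\rangle^{\otimes x_e},\tag{3}$$

in which the two ends of link $e$ share $x_e$ Bell pairs.

## 3. Symmetric-Cyclic Bidirectional Quantum Teleportation Protocol

Each message is a Bell-like state $\lambda_0|00\rangle+\lambda_1|11\rangle$ with its own unknown amplitudes.

***Step-1*** As in [7], each sender applies a Controlled-NOT within each message and obtains $(\lambda_0|0\rangle+\lambda_1|1\rangle)|0\rangle$. Link $e$ now has $m_e$ pairs of logical qubits to swap.

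***Step-2*** For $\lfloor x_e/2\rfloor$ of these pairs, both ends perform the Bell measurements of standard QT. If $x_e$ is odd, they measure the parity of one further pair as in Section 2. The remaining pairs are left untouched.

***Step-3*** The two ends exchange their results and apply the corrections in Appendix A. For an untouched pair, each end uses its own logical qubit as its output.

***Step-4*** Each receiver appends $|0\rangle$ to every output qubit and applies a Controlled-NOT, which restores the Bell-like form.

Party $v$ uses $\sum_{e\ni v}x_e\le b_v$ channel qubits and the same number of bits. All bits are sent in one simultaneous round.

Let $U$ be the ideal transfer of the $m$ logical qubits. A scheme with Kraus operators $K_j$ has entanglement fidelity

$$F=4^{-m}\sum_j|\operatorname{tr}U^\dagger K_j|^2.\tag{4}$$

Suppose each sender applies a shared random Pauli operator and the receiver undoes it. The scheme then acts ideally with probability $F$ and makes a Pauli error otherwise. Thus $1-F$ is also its normalized diamond-norm error after this randomization.

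The fidelity (4) is multiplicative over the pairs, of which there are three kinds.

- A doubly teleported pair contributes $1$.
- An untouched pair contributes $|\operatorname{tr}\mathrm{SWAP}|^2/16=1/4$.
- For a parity-measured pair, both parties flip their qubits if the parity is odd. Since $P_0=\mathrm{SWAP}\,P_0$ and $(\sigma_x\otimes\sigma_x)P_1=\mathrm{SWAP}\,P_1$, the pair contributes $\sum_{i=0,1}(\operatorname{tr}P_i)^2/16=1/2$.

Link $e$ therefore contributes $2^{x_e-2m_e}$, and the protocol achieves

$$F=2^{\sum_ex_e-m}.\tag{5}$$

## 4. Efficiency Analysis

We compare the protocol with the following class of schemes.

- The parties share any state $\rho$ on $\bigotimes_vS_v$ with $\dim S_v\le2^{q_v}$. Shared randomness and local ancillas are free.
- They follow a finite binary tree. At each node a designated party applies a two-outcome instrument and broadcasts the result. At the leaf, every party applies a local channel to produce its outputs.
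- Party $v$ speaks at most $c_v$ times on any path.

A broadcast bit is counted only once, so the class includes schemes with point-to-point messages. Controllers and relays are included as parties whose links all have $m_e=0$. It suffices to treat logical qubits, because encoding and decoding are local and decoding cannot decrease fidelity. Let $F^*$ be the supremum of (4) over this class.

**Theorem 1.** *For every network and all nonnegative integer budgets,*

$$2^{\nu_{\mathbb Z}-m}\le F^*\le2^{\nu-m},\qquad\nu-\nu_{\mathbb Z}\le N/6.\tag{6}$$

*Moreover, $F^*=2^{\nu-m}$ if all $b_v$ are even, or if the links with $m_e>0$ form a bipartite graph. The upper bound also holds for real $q_v\geq 0$.*

Multiplying all $m_e,q_v,c_v$ by $n$ multiplies $m$ and $\nu$ by $n$. The optimal fidelity of $n$ jointly processed rounds is therefore exactly $2^{-n(m-\nu)}$ for even $n$, and within a constant factor of this for all $n$.

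The lower bound is (5). The statements about $\nu_{\mathbb Z}$ are proved in Appendix C. For the upper bound we need two operator inequalities, both proved in Appendix B. Throughout, a zeroth power is the identity and $(y)_+=\max(y,0)$.

**Lemma 2.** *If $C\ge0$ acts on $P\otimes Q$, then $C\le\min(\dim P,\dim Q)\,I_P\otimes\operatorname{tr}_PC$.*

**Proposition 3.** *Give both ends of each link $e=\{u,v\}$ spaces $H_{u,e},H_{v,e}$ of dimension $h_e$. Let $|\Omega_e\rangle=\sum_{i=1}^{h_e}|i\rangle|i\rangle$, $|\Omega\rangle=\bigotimes_e|\Omega_e\rangle$ and $H_v=\bigotimes_{e\ni v}H_{v,e}$. Let $B_v\ge0$ act on $H_v\otimes S_v$. Suppose that*

$$\operatorname{tr}_JB_v\le I\tag{7}$$

*for every set $J$ of links at $v$, including the empty set, where $\operatorname{tr}_J$ traces out the $H_{v,e}$ with $e\in J$. Then for all $\alpha_v\in[0,1]$,*

$$\langle\Omega|\bigotimes_vB_v|\Omega\rangle\le\kappa\bigotimes_v(\operatorname{tr}_{H_v}B_v)^{\alpha_v},\qquad\kappa=\prod_{e=\{u,v\}}h_e^{(\alpha_u+\alpha_v-1)_+},\tag{8}$$

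*as operators on $\bigotimes_vS_v$.*

**Proof of the upper bound in Theorem 1.** By linearity we may fix the shared randomness. Fix weights $\beta_v\in[0,1]$ and put $\alpha_v=1-\beta_v$.

*(a) The fidelity as a contraction.* Let $X_v$ and $Y_v$ be the input and output spaces of party $v$. Both have the same dimension $d_v$, and $\prod_vd_v=2^m$. Let $H_{v,e}$ consist of the input and output qubits of $v$ on link $e$. Then $H_v=X_v\otimes Y_v$ and $h_e=4^{m_e}$. Order the bases so that $|\Omega\rangle$ pairs each input qubit with its intended output.

On the path to a leaf $t$, party $v$ applies a completely positive map with Kraus operators $K_j:X_v\otimes S_v\to Y_v$. Define vectors $|a_j\rangle\in H_v\otimes S_v$ by $\langle a_j|x,y,s\rangle=\langle y|K_j|x,s\rangle$, and put

$$A_{v,t}=\sum_j|a_j\rangle\langle a_j|,\qquad E_{v,t}=\operatorname{tr}_{Y_v}A_{v,t}=\sum_jK_j^\dagger K_j\le I,\qquad W_{v,t}=\frac{\operatorname{tr}_{H_v}A_{v,t}}{d_v}.$$

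For a pure channel state $|\psi\rangle$, the number $(\bigotimes_v\langle a_{j_v}|)\,|\Omega\rangle|\psi\rangle$ is the trace in (4) for the corresponding Kraus operator of the whole scheme. Hence, for any $\rho$,

$$F=4^{-m}\sum_t\operatorname{tr}\Big[\rho\,\langle\Omega|\bigotimes_vA_{v,t}|\Omega\rangle\Big].\tag{9}$$

*(b) Summing over transcripts.* Call a family of positive operators $Z_n$, indexed by the nodes of the tree, a *$v$-strategy* if:

- $Z_{\rm root}=I$;
- $Z_n=Z_{n0}+Z_{n1}$ when $v$ speaks at $n$;
- $Z_n=Z_{n0}=Z_{n1}$ when another party speaks at $n$.

If each party has a strategy $Z_v$, merging sibling nodes from the leaves to the root gives

$$\sum_t\bigotimes_vZ_{v,t}=I.\tag{10}$$

The operators $E_{v,t}$ are the leaf values of a $v$-strategy, because instruments preserve total probability. Taking the normalized trace over $X_v$ shows that the $W_{v,t}$ are too. So are the operators $p_{v,t}I$, where $p_{v,t}=2^{-\ell}$ and $\ell\le c_v$ is the number of bits that $v$ sends in $t$. Convex combinations of $v$-strategies are $v$-strategies.

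*(c) Normalizing each party.* For each $v$ and $t$ we write $A_{v,t}=G\,B\,G$, with $G\ge0$ acting on $S_v$ and $B\geq0$ satisfying (7). We arrange that

$$G\,(\operatorname{tr}_{H_v}B)^{\alpha_v}\,G\le d_v\,2^{\beta_vb_v}Z_{v,t}\tag{11}$$

for a $v$-strategy $Z_v$. There are two cases, and the case does not depend on $t$. We drop the subscripts of $A,E,W,p$.

*Case $q_v\le c_v$.* Put $r=\dim S_v$. Lemma 2, applied to $\operatorname{tr}_JA$ with $Q=S_v$, gives

$$\operatorname{tr}_JA\le r\,d_v\,I\otimes W\quad\text{for every }J.\tag{12}$$

In particular, $A$ is supported on $H_v\otimes\operatorname{supp}W$. Take $G=(rd_vW)^{1/2}$ and $B=G^{-1}AG^{-1}$, with the inverse taken on the support. Then (12) gives (7). Also $\operatorname{tr}_{H_v}B=\Pi/r$, where $\Pi$ projects onto $\operatorname{supp}W$. The left side of (11) equals $d_vr^{\beta_v}W$, so (11) holds with $Z_{v,t}=W$.

*Case $c_v<q_v$.* Write $X_v=X'\otimes X''$ and $Y_v=Y'\otimes Y''$, where the singly primed factors belong to the links in $J$. Each link carries equally many qubits in both directions, so $\dim X'=\dim Y'$. Lemma 2 with $P=Y''$, followed by $E\le I$, gives

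$$\operatorname{tr}_JA\le(\dim Y'')\,I_{Y''}\otimes\operatorname{tr}_{X'}E\le(\dim Y'')(\dim X')\,I=d_vI.$$

Take $G=\sqrt{d_v}\,I$ and $B=A/d_v$. Then (7) holds and $\operatorname{tr}_{H_v}B=W$. The weighted arithmetic-geometric mean inequality, applied to the eigenvalues of $W$, gives

$$W^{\alpha_v}\le p^{-\beta_v}(\alpha_vW+\beta_vpI)\le2^{\beta_vc_v}(\alpha_vW+\beta_vpI).$$

Thus (11) holds with $Z_{v,t}=\alpha_vW+\beta_vpI$, which is a strategy by (b).

*(d) Conclusion.* Apply (8) to the operators $B$, conjugate by the tensor product of the operators $G$, and use (11):

$$\langle\Omega|\bigotimes_vA_{v,t}|\Omega\rangle\le\kappa\,2^{m+\sum_v\beta_vb_v}\bigotimes_vZ_{v,t}.$$

Equations (9) and (10) now give

$$\log_2F\le-m+\sum_v\beta_vb_v+\sum_{e=\{u,v\}}2m_e(1-\beta_u-\beta_v)_+.\tag{13}$$

The dual of the linear program (2) minimizes $\sum_v\beta_vb_v+\sum_e2m_e\delta_e$ over $\beta,\delta\ge0$ with $\beta_u+\beta_v+\delta_e\ge1$. There is an optimum with $\beta_v\le1$ and $\delta_e=(1-\beta_u-\beta_v)_+$. By duality, the minimum of the right side of (13) is $\nu-m$. ∎

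We turn to the intrinsic efficiency $\eta=q_s/T$ of [5]. Here $T=\sum_v(q_v+c_v)$ is the total cost, and $q_s=2m$ counts the physical qubits in the Bell-like messages, as in [4].

**Corollary 4.** *On every network,*

$$F\le2^{T/4-m}=2^{-m\left(1-\frac1{2\eta}\right)}.\tag{14}$$

*The bound is attained for each $T=0,4,\dots,4m$ by a suitable division of the budget. Faithful teleportation therefore has optimal efficiency 50%, and at any fixed higher efficiency the fidelity falls exponentially in $m$.*

*Proof.* Summing the vertex constraints in (2) gives $2\nu\le\sum_vb_v\le T/2$. Conversely, choose integers $0\le x_e\le2m_e$ with sum $T/4$, set $q_v=c_v=\sum_{e\ni v}x_e$, and use (5). ∎

**Corollary 5.** *For the task of [4], replace each $b_v$ by $\min(b_v,4)$ and label the parties so that $b_1\le b_2\le b_3$. Then*

$$\nu=\min\Big\{\frac{b_1+b_2+b_3}2,\ b_1+b_2,\ b_1+2\Big\},\tag{15}$$

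*and $F^*=2^{\nu-6}$ whenever $\nu$ is an integer.*

*Proof.* The replacement leaves (2) unchanged. The three terms are the dual values of $\beta=(\frac12,\frac12,\frac12)$, $(1,1,0)$ and $(1,0,0)$, so each is at least $\nu$. One of them is always attained:

- If $b_2\le2$ and $b_3\ge b_1+b_2$, take $(x_{12},x_{13},x_{23})=(0,b_1,b_2)$.
- If $b_2\ge2$ and $b_2+b_3\ge b_1+4$, take $x_{23}=2$, $x_{12}=\min(b_1,b_2-2)$ and $x_{13}=b_1-x_{12}$.
- Otherwise $b_3\le b_1+b_2$ and $b_2+b_3\le b_1+4$. Take $x_{uv}=(b_u+b_v-b_w)/2$, where $w$ is the third party.

Finally, $\nu-\nu_{\mathbb Z}\le1/2$ by (6), so an integer $\nu$ equals $\nu_{\mathbb Z}$. ∎

For example, $q_v=c_v=2$ gives $F^*=1/8$. If any two of the parties merge and pool their budgets, the optimum rises to $1/4$. A two-party bound across a cut therefore cannot give the true value. Over $n$ rounds it misses it by a factor $2^n$.

In [4] the six inputs are independent. Let $\bar f$ be the fidelity of the joint output, averaged over six independent Haar-random logical qubits.

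**Corollary 6.** *For the task of [4], every scheme with $\eta>50\%$ has $\bar f\le2/3$. This value is attained at $T=21$.*

*Proof.* Since $T\le23$, some party has $q_v+c_v\le7$ and hence $b_v\le3$. Then $\nu\le5$ by (15), so $F\le1/2$.

Expand $U^\dagger K_j=\sum_gk_{j,g}\sigma_g$ in six-qubit Pauli operators, and put $\pi_g=\sum_j|k_{j,g}|^2$. These numbers sum to one, and the identity has weight $F$. The Bloch vector of a Haar-random qubit has mean zero and covariance $I/3$. With $|g|$ the number of non-identity factors, it follows that

$$\bar f=\sum_g\pi_g3^{-|g|}\le F+\frac{1-F}3\le\frac23.$$

For equality, teleport five logical qubits, and measure and re-prepare the sixth using one bit. ∎

| Protocol | Channel qubits | C-bits | $q_s$ | $\eta$ | $F$ |
|---|---|---|---|---|---|
| De et al. [6] | 12 | 12 | 6 | 25% | 1 |
| Singh and Singh [4] | 18 | 18 | 12 | 33.33% | 1 |
| Section 3, $x=(2,2,2)$ | 12 | 12 | 12 | 50% | 1 |
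| Section 3, $x=(2,2,1)$ | 10 | 10 | 12 | 60% | 1/2 |
| Section 3, $x=(2,1,1)$ | 8 | 8 | 12 | 75% | 1/4 |
| Section 3, $x=(1,1,1)$ | 6 | 6 | 12 | 100% | 1/8 |

**Table 1.** Comparison of three-party schemes. The first row concerns unrestricted qubits, and its cost per logical qubit equals that of the third. Each of the last four rows has the highest fidelity that any scheme can reach at its total cost.

**Multipartite channels.** When $\nu_{\mathbb Z}=\nu$, no multipartite channel outperforms Bell pairs. When $\nu_{\mathbb Z}<\nu$, one can. Take the triangle with $q_v=3$ and $c_v=4$, so that $\nu=9/2$ and $\nu_{\mathbb Z}=4$. Let

$$|\chi\rangle=\frac1{\sqrt{20}}\sum|i,k\rangle_A|i,j\rangle_B|j,k\rangle_C,$$

where the sum runs over the twenty triples in $\{0,1,2\}^3$ with at most one entry equal to 2. No party sees the pair $(2,2)$, so three qubits per party suffice.

After each index is embedded locally in two qubits, the squared overlap of $|\chi\rangle$ with six Bell pairs is $20/64$. The entanglement fidelity of standard QT equals this overlap [16]. Hence $5/16\le F^*\le2^{-3/2}$.

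In contrast, consider three separate two-party states within the same budget. By linearity we may take them pure, with Schmidt ranks $k_1\le k_2\le k_3$. Then $k_2k_3\le8$, so $k_1\le2$ and $k_1k_2k_3\le16$. Apply (13) with all $\beta_v=1/2$ and with $2^{q_v}$ equal to the local ranks. It gives $F\le k_1k_2k_3/64\le1/4$.

**Asymmetric and unidirectional tasks.** Equality of the two directions was used only in the case $c_v<q_v$. Suppose instead that $u$ sends any number $m_{uv}$ of states to $v$ and that classical bits are free. Treat every party by the first case, with $d_v=\dim X_v$ and $h_e=2^{m_{uv}+m_{vu}}$.

Then (6) holds with $b_v=q_v$, with $m$ the total number of states, and with $2m_e$ replaced by $m_{uv}+m_{vu}$ in (2). For the lower bound, teleport $x_e$ logical qubits on link $e$, and measure and re-prepare each of the others at fidelity $1/2$. This covers the unidirectional cycles of [3,6].

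## 5. Conclusion

The optimal fidelity of symmetric bidirectional QT on a network is governed by a fractional matching in which each party contributes the smaller of its two budgets. When this matching can be chosen integral, Bell pairs and one round of messages are optimal among all multipartite channels and interactive protocols. For the task of [4], the faithful point at 50% efficiency is the endpoint of the trade-off $F=2^{T/4-6}$.

Two questions remain open. When $\nu_{\mathbb Z}<\nu$, we determine the single-round optimum only within a factor $2^{N/6}$, and the state $|\chi\rangle$ shows that Bell pairs need not be optimal. We have also not determined the trade-off for asymmetric tasks with limited classical communication.

## Appendix A. Measurement Results and Unitary Operations

| Treatment of a pair | Result | Correction |
|---|---|---|
| Teleportation (each direction) | $\Phi^+,\ \Phi^-,\ \Psi^+,\ \Psi^-$ | Receiver applies $I,\ \sigma_z,\ \sigma_x,\ \sigma_z\sigma_x$, respectively |
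| Parity measurement | $s=s'$ | Both apply $I$ |
| Parity measurement | $s\ne s'$ | Both apply $\sigma_x$ |
| Untouched | None | None |

**Table 2.** Corrections in Step-3.

## Appendix B. Operator Inequalities

**Proof of Lemma 2.** By linearity, take $C=|c\rangle\langle c|$. Write a Schmidt decomposition $|c\rangle=\sum_{i=1}^k|p_i\rangle|c_i\rangle$, with the $|p_i\rangle$ orthonormal and $k\le\min(\dim P,\dim Q)$. By Cauchy–Schwarz,

$$C\le k\sum_i|p_i\rangle\langle p_i|\otimes|c_i\rangle\langle c_i|\le k\,I_P\otimes\operatorname{tr}_PC.\qquad∎$$

For positive definite $X,Y$ and $w\in[0,1]$, the weighted geometric mean is

$$X\#_wY=X^{1/2}(X^{-1/2}YX^{-1/2})^wX^{1/2}.$$

We use three of its standard properties [13,14]:

- It equals $X^{1-w}Y^w$ when $X$ and $Y$ commute.
- It is monotone in both arguments.
- For every injective linear map $V$, it satisfies $V^\dagger(X\#_wY)V\le(V^\dagger XV)\#_w(V^\dagger YV)$.

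We also use the Löwner–Heinz theorem, which states that $0\le X\le Y$ implies $X^s\le Y^s$ for $s\in[0,1]$.

**Lemma 7.** *Let $C\ge0$ act on $P\otimes Q$ and $C'\ge0$ on $P'\otimes Q'$, where $\dim P=\dim P'=h$. Let $|\omega\rangle=\sum_i|i\rangle_P|i\rangle_{P'}$. If $a,a'\in[0,1]$ and $a+a'\ge1$, then*

$$\langle\omega|C^a\otimes C'^{\,a'}|\omega\rangle\le h^{a+a'-1}(\operatorname{tr}_PC)^a\otimes(\operatorname{tr}_{P'}C')^{a'}.$$

*Proof.* By continuity, assume that $C$ and $C'$ are invertible. Write $R=\operatorname{tr}_PC$, $R'=\operatorname{tr}_{P'}C'$ and $\Theta(\cdot)=\langle\omega|\cdot|\omega\rangle$. Then $\Theta(C\otimes I)=R\otimes I$ and $\Theta(I\otimes C')=I\otimes R'$. The second identity settles the case $a=0$, where $a'=1$.

Otherwise put $s=(a+a'-1)/a\in[0,1]$, $X=C\otimes C'^{\,s}$ and $Y=I\otimes C'$. These operators commute, and $X\#_{1-a}Y=C^a\otimes C'^{\,a'}$. Lemma 2 and Löwner–Heinz give $C'^{\,s}\le h^sI\otimes R'^{\,s}$, so $\Theta(X)\le h^sR\otimes R'^{\,s}$. Taking $V=|\omega\rangle\otimes I$, we obtain

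$$\Theta(X\#_{1-a}Y)\le\Theta(X)\#_{1-a}\Theta(Y)\le(h^sR\otimes R'^{\,s})\#_{1-a}(I\otimes R')=h^{as}R^a\otimes R'^{\,a'}.$$

Since $as=a+a'-1$, this is the claim. ∎

**Proof of Proposition 3.** Assign to the end $v$ of link $\{u,v\}$ the exponent

$$a(v,u)=\max\{\alpha_v,\ \min(\tfrac12,1-\alpha_u)\}.$$

The pair $(a(v,u),a(u,v))$ takes the following values:

- $(\alpha_v,\alpha_u)$ if $\alpha_u+\alpha_v\ge1$;
- $(\frac12,\frac12)$ if both weights are at most $\frac12$;
- $(\alpha_v,1-\alpha_v)$ if $\alpha_v>\frac12$ and $\alpha_u+\alpha_v<1$, and symmetrically with $u$ and $v$ exchanged.

In every case,

$$a(v,u)+a(u,v)=1+(\alpha_u+\alpha_v-1)_+.\tag{16}$$

Number the parties so that $\alpha_1\le\dots\le\alpha_N$, and contract the links $(i,j)$, $i<j$, in lexicographic order. Each party $v$ meets its neighbours $u$ in increasing order. Its successive exponents $a(v,u)$ therefore never increase, and all of them lie in $[\alpha_v,1]$.

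We maintain the following bound. The partly contracted operator is at most $\kappa'\bigotimes_vC_v^{\,a_v}$, where:

- $C_v$ is the partial trace of $B_v$ over its contracted links;
- $a_v$ is the exponent last used by $v$;
- $\kappa'$ is the product of the factors of $\kappa$ belonging to the contracted links.

Initially this holds with $a_v=1$ and $\kappa'=1$.

By (7), $0\le C_v\le I$, so lowering an exponent can only increase the bound. To contract the next link $\{u,v\}$, lower $a_u$ to $a(u,v)$ and $a_v$ to $a(v,u)$. Then apply Lemma 7 to these two tensor factors. By (16), this contributes exactly the factor of $\kappa$ for that link, and the bound is maintained.

After the last link, $C_v=\operatorname{tr}_{H_v}B_v\le I$. Lowering each exponent to $\alpha_v$ gives (8). ∎

## Appendix C. Integer Matchings

These are standard arguments in matching theory [17]. The incidence matrix of a bipartite graph is totally unimodular. On a bipartite network, (2) therefore has an integer optimum.

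For a general network, replace each party $v$ by copies $v',v''$, each with budget $b_v$. Replace each link by $u'v''$ and $v'u''$, each with the original capacity. This bipartite program has an integer optimum of value at least $2\nu$. Averaging the two copies of each link gives a half-integer optimum $x$ of (2).

If all $b_v$ are even, apply this to the program with budgets $b_v/2$ and capacities $m_e$, and double the result. This gives $\nu_{\mathbb Z}=\nu$.

In general, consider each connected component of the graph of links on which $x_e$ is not an integer.

- If it has vertices of odd degree, split it into trails whose endpoints are those vertices, each used once. Alternately add and subtract $1/2$ along each trail, starting by adding. Each endpoint had slack at least $1/2$, so the budgets are respected, and the total does not fall.
- If all degrees are even, alternate along an Euler circuit, starting by subtracting. No vertex load rises, and the total falls by at most $1/2$.

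Each value moves to an adjacent integer, so the capacities are respected. A component of the second kind has at least three vertices. Hence $\nu-\nu_{\mathbb Z}\le\frac12\lfloor N/3\rfloor\le N/6$. ∎
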